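\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\wt}{\widetilde}

\title{Global Convergence of Adam up to the Edge of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam combines momentum with a preconditioner that reacts to past gradients. With learning rate $\alpha$ and stabilizer $\eps$, a minimizer of curvature $L$ is linearly stable when $\alpha L/\eps<2(1+\beta_1)/(1-\beta_1)$. This threshold equals $38$ at the default parameters, whereas the best general guarantee of global convergence that we know stops below $2$. Even for quadratics it has been open whether local stability implies global convergence.

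We answer this question for full-batch Adam with a new potential function. If $\beta_2>\beta_1^4$, then Adam converges from every initial state, on every positive definite quadratic in every dimension, whenever the minimizer is linearly stable. The threshold is exact for each such quadratic. The condition on $\beta_2$ is nearly exact: for $\beta_1=0.9$ it reads $\beta_2>0.6561$, and the statement fails for $\beta_2\le0.6545$. For $\beta_2>\beta_1^2$, the threshold also guarantees vanishing gradients on nonconvex objectives with Lipschitz Hessian, after an $O(\alpha)$ correction to $L$. It follows that, on strongly convex objectives, suitably tuned Adam attains Polyak's asymptotic rate from every starting point. Beyond the threshold, the same potential proves in every dimension that the preconditioned curvature keeps returning to the edge of stability, and that a natural time average of it lies at the edge.
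\end{abstract}

\section{Introduction}\label{sec:intro}

Adam \cite{KB} is a standard method for training neural networks. It averages past gradients with a parameter $\beta_1$, averages their squares with a parameter $\beta_2$, and divides the first average by the square root of the second plus a small stabilizer $\eps$. The effective step-size of each coordinate is therefore part of the state. Even on a quadratic objective without noise, the result is a nonlinear dynamical system, and its preconditioner need not commute with the Hessian.

The local picture is well understood. If the preconditioner is frozen, Adam becomes the heavy-ball method \cite{Pol}. It is then stable as long as the largest eigenvalue of the preconditioned Hessian, called the \emph{preconditioned sharpness}, is below
\begin{equation}\label{eq:Sstar}
S^*=\frac{2(1+\beta_1)}{\alpha(1-\beta_1)},
\end{equation}
where $\alpha$ is the learning rate \cite{Coh22}. At a minimizer the preconditioner is $\eps I$, so linear stability means $L<\eps S^*$, where $L$ is the largest curvature. For $\beta_1=0.9$ this reads $\alpha L/\eps<38$. Dereich, Jentzen and Riekert \cite{DJR} showed that, near a minimizer, Adam can be tuned to converge at the accelerated rate of the heavy-ball method.

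Much less is known globally. Adam can diverge \cite{RKK}, and general convergence theorems such as \cite{Zha22,LRJ} use small or decreasing learning rates. For constant learning rates, the largest explicit range that we know is due to Barakat and Bianchi \cite{BB}. Their Lyapunov function needs only a Lipschitz gradient, but it requires effective step-sizes below $2/L$. At the default parameters this amounts to $\alpha L/\eps$ below about $1.86$. In the other direction, Bock and Wei{\ss} \cite{BW} found cycles of period two for a slight variant of Adam on quadratics. They pointed out that conditions which remove these cycles might leave longer ones. The concern is real, since the heavy-ball method can cycle on a strongly convex function whose minimizer is stable \cite{LRP,GTD}.

A related gap concerns larger learning rates. Cohen et al.\ \cite{Coh22} observed that the preconditioned sharpness of Adam then hovers near $S^*$, the \emph{adaptive edge of stability}. Continuous-time models reproduce this behavior \cite{Coh25,RC}. The closest rigorous work is by Fong and Yang \cite{FY}. With momentum, they prove a restoring effect toward $S^*$ on rank-one quadratics, using an adaptive Lyapunov function, and they obtain further results for the curvature along the gradient on diagonal quadratics. Their theorem for general objectives assumes $\beta_1=0$. This leads to the question of this paper: \emph{Does the linear threshold govern the global behavior of Adam with momentum, in every dimension? And what do the trajectories do once it is crossed?}

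\medskip
\noindent{\bf Our results.}
We show that linear stability implies global convergence on all positive definite quadratics, provided that $\beta_2>\beta_1^4$ (Theorem~\ref{thm:global}). This covers the usual choices of parameters and raises the guaranteed range of $\alpha L/\eps$ from about $1.86$ to $38$ at the defaults. For $\beta_2>\beta_1^2$, the theorem extends to nonconvex objectives with Lipschitz Hessian, with $L$ replaced by $L+O(\alpha)$. It turns the local acceleration theorem of \cite{DJR} into a global one on strongly convex objectives (Corollary~\ref{cor:acc}).

Three families of periodic orbits show the role of the hypotheses. Above the threshold, every positive definite quadratic has a cycle of period two (Proposition~\ref{prop:two}). Below it, a cycle of period four can exist as soon as $\beta_2$ is smaller than $\beta_1^4$ by $O((1-\beta_1)^3)$ (Proposition~\ref{prop:four}). Cycles of period three show that the correction for non-quadratic objectives cannot be omitted (Proposition~\ref{prop:three}).

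With a tiny $\eps$, practical learning rates lie above the threshold. For this regime we prove that, on every convex quadratic, the preconditioned sharpness has limit superior at least $cS^*$, where $c>0.9978$ at the defaults (Theorem~\ref{thm:edge}). We also prove a two-sided law: along bounded trajectories whose gradients are not square summable, a weighted time average of the preconditioned curvature tends to $S^*$ (Theorem~\ref{thm:average}). Both statements extend to general objectives with an $O(\alpha)$ error in the Hessian.

Our positive results follow from one identity (Lemma~\ref{lem:potential}). It compares consecutive preconditioners only through a one-sided bound on how fast they shrink, in the spirit of the criteria of Freedman and Zames for feedback systems with time-varying gains \cite{FZ}. That the preconditioner of Adam satisfies such a bound was already used in \cite{BB}. The proofs below are self-contained.

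\section{Model}\label{sec:model}

We first describe the algorithm and its linear threshold (Sections~\ref{sub:adam} and~\ref{sub:frozen}), and then the objectives that we consider (Section~\ref{sub:objectives}). Norms are Euclidean or spectral, and $\preceq$ is the semidefinite order.

\subsection{The Adam Dynamics}\label{sub:adam}

Fix $f:\R^d\to\R$, $\alpha,\eps>0$ and $\beta_1,\beta_2\in[0,1)$. An \emph{initial state} consists of $x_1,m_0\in\R^d$ and $v_0\in[0,\infty)^d$. For $t\ge1$, let $g_t=\nabla f(x_t)$ and
\begin{equation}\label{eq:adam}
\begin{aligned}
m_t&=\beta_1m_{t-1}+(1-\beta_1)g_t, &\qquad v_t&=\beta_2v_{t-1}+(1-\beta_2)g_t^2,\\
s_t&=P_t^{-1}m_t, & x_{t+1}&=x_t-\alpha s_t.
\end{aligned}
\end{equation}
Squares, square roots and absolute values of vectors are taken coordinatewise. The \emph{preconditioner} is
\[
P_t=a_t\eps I+b_tV_t,\qquad V_t=\operatorname{diag}(\sqrt{v_t}).
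\]
The original algorithm \cite{KB}, with bias correction, has $a_t=1-\beta_1^t$ and $b_t=(1-\beta_1^t)/\sqrt{1-\beta_2^t}$. \emph{Uncorrected} Adam has $a_t=b_t=1$. Our positive results use only that $a_t,b_t$ are positive and tend to $1$, so they hold for both versions. Periodic orbits refer to the uncorrected version, which is autonomous.

To shorten formulas, we write
\[
\beta=\beta_1,\qquad q=\frac{1-\beta}{1+\beta},\qquad \tau=\frac{\alpha q}{2}=\frac1{S^*}.
\]

\subsection{The Linear Threshold}\label{sub:frozen}

Freeze $P_t=P$ and let $f$ be quadratic with Hessian $H\succ0$. Each eigenvalue $\lambda$ of $P^{-1}H$ contributes to the update of $(x_t,m_{t-1})$ a $2\times2$ block with characteristic polynomial
\begin{equation}\label{eq:char}
\zeta^2-\bigl(1+\beta-\alpha(1-\beta)\lambda\bigr)\zeta+\beta .
\end{equation}
Both roots lie in the open unit disc if and only if $0<\lambda<S^*$. If $(1-\sqrt\beta)^2\le\alpha(1-\beta)\lambda\le(1+\sqrt\beta)^2$, both have modulus $\sqrt\beta$. We will often use that, for $P\succ0$ and symmetric $B$, the inequality $\lmax(P^{-1}B)\le S$ is equivalent to $B\preceq SP$.

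\subsection{Objectives}\label{sub:objectives}

\begin{assumption}\label{ass}
The function $f$ is $C^2$ and bounded below, and for all $x,x'$,
\[
\|\nabla^2f(x)\|\le L,\qquad\|\nabla^2f(x)-\nabla^2f(x')\|\le M\|x-x'\|.
\]
Moreover, one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $M=0$ and $\beta_2>\beta_1^4$. In this case we set $\Lambda=0$.
\item $\beta_2>\beta_1^2$. In this case we set
\[
\sigma=\frac{(1-\beta_1)\sqrt d}{\sqrt{(1-\beta_2)(1-\beta_1^2/\beta_2)}},\qquad
\Lambda=\frac{M\sigma\alpha^2}{3\tau}=\frac{2(1+\beta_1)}{3(1-\beta_1)}\,M\sigma\alpha .
\]
\end{enumerate}
\end{assumption}

Case (A) is the case of convex quadratics. In case (B), $\sigma$ bounds the normalized steps $s_t$ in the long run, and $\Lambda=O(\alpha)$ accounts for the variation of the Hessian along them. In both cases
\begin{equation}\label{eq:c}
c:=\frac{1-\beta_1^2/\sqrt{\beta_2}}{1-\beta_1^2}\in(0,1].
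\end{equation}
At the default parameters $(\beta_1,\beta_2)=(0.9,0.999)$, we have $c\approx0.99787$ and $\Lambda\le93M\alpha\sqrt d$.

\section{Analysis}\label{sec:analysis}

In this section we derive the potential identity and apply it on both sides of the threshold. Assumption~\ref{ass} is in force everywhere except in Section~\ref{sub:cycles}.

\subsection{Preliminaries}\label{sub:prelim}

For any sequence of matrices $A_t$, define its \emph{extrapolation}
\[
\wt A_t=\frac{A_t-\beta^2A_{t-1}}{1-\beta^2}=A_t+\frac{\beta^2}{1-\beta^2}(A_t-A_{t-1}).
\]
A constant sequence is its own extrapolation. Also let $E_t=\eps I+cV_t$. The first lemma collects what we need about the two moving averages.

\begin{lemma}\label{lem:basic}
Along every trajectory the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\delta\in(0,1)$ and all large $t$,
\[
P_t\succeq(1-\delta)E_t,\qquad \wt P_t\succeq(1-\delta)E_t,\qquad E_t\succeq(1-\delta)cP_t .
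\]
\item In case (B), $\limsup_t\|s_t\|\le\sigma$.
\item If $\sum_t\|s_t\|^2<\infty$, then $\sum_t\|g_t\|^2<\infty$.
\item In case (B), if $f$ is strongly convex, then $(x_t)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first and third inequalities follow from $a_t,b_t\to1$ and $c\le1$. Since $v_t\ge\beta_2v_{t-1}$, we have $V_{t-1}\preceq V_t/\sqrt{\beta_2}$. Hence
\[
\wt P_t\succeq\frac{a_t-\beta^2a_{t-1}}{1-\beta^2}\,\eps I+\frac{b_t-\beta^2b_{t-1}/\sqrt{\beta_2}}{1-\beta^2}\,V_t .
\]
The two fractions tend to $1$ and $c>0$, which gives the second inequality.

(ii) We have $v_{t,i}\ge(1-\beta_2)\sum_{k<t}\beta_2^kg_{t-k,i}^2$. By the Cauchy--Schwarz inequality,
\[
|m_{t,i}|\le\beta^t|m_{0,i}|+(1-\beta)\sum_{k<t}\beta^k|g_{t-k,i}|
\le\beta^t|m_{0,i}|+\frac{\sigma}{\sqrt d}\sqrt{v_{t,i}} .
\]
Divide by $a_t\eps+b_t\sqrt{v_{t,i}}$ and let $t\to\infty$.

(iii) Put $e_{t,i}=\bigl|\sqrt{v_{t,i}}-|g_{t,i}|\bigr|$. The updates \eqref{eq:adam} give
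\begin{equation}\label{eq:track}
\begin{aligned}
|m_{t,i}-g_{t,i}|&\le\beta\bigl(|m_{t-1,i}-g_{t-1,i}|+|g_{t,i}-g_{t-1,i}|\bigr),\\
e_{t,i}&\le\sqrt{\beta_2}\,\bigl(e_{t-1,i}+|g_{t,i}-g_{t-1,i}|\bigr).
\end{aligned}
\end{equation}
For the second line, apply the triangle inequality in $\R^2$ to the vectors $(\sqrt{\beta_2v_{t-1,i}},\sqrt{1-\beta_2}\,|g_{t,i}|)$ and $(\sqrt{\beta_2}\,|g_{t,i}|,\sqrt{1-\beta_2}\,|g_{t,i}|)$.

Now $\|g_t-g_{t-1}\|\le L\alpha\|s_{t-1}\|\to0$, so $m_t-g_t\to0$ and $e_{t,i}\to0$. From $m_t=P_ts_t$ and $s_t\to0$ we get $|g_{t,i}|\le o(1)(1+|g_{t,i}|)$. Thus $g_t\to0$, and $P_t$ is bounded. Therefore $m_t$ is square summable, and so is $g_t=(m_t-\beta m_{t-1})/(1-\beta)$.

(iv) By (ii), the sequences $s_t$ and $g_t-g_{t-1}$ are bounded. By \eqref{eq:track}, so are $m_t-g_t$ and $e_{t,i}$. Hence, whenever $t$ and $|g_{t,i}|$ are large enough, $s_{t,i}$ has the sign of $g_{t,i}$ and $|s_{t,i}|\ge1/2$. It follows that $\ip{g_t}{s_t}\ge\frac12\|g_t\|_1-C$ and
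\[
f(x_{t+1})\le f(x_t)-\tfrac\alpha2\|g_t\|_1+C'
\]
for all large $t$, with constants $C,C'$. By strong convexity, $\|g_t\|$ is large when $f(x_t)$ is large. So $f(x_t)$ decreases whenever it exceeds some fixed level, and otherwise it increases by at most $C'$. Thus $f(x_t)$ is bounded, and so is $x_t$.
\end{proof}

We turn to the potential. Define the averaged Hessian, the distance of the preconditioner from the threshold, and a shifted momentum by
\[
H_t=\int_0^1\nabla^2f(x_t-u\alpha s_t)\,du,\qquad W_t=P_t-\tau H_t,\qquad y_t=m_t+qg_{t+1}.
\]
Let
\[
r_t=\tfrac\alpha2\ip{s_t}{g_t+g_{t+1}}-f(x_t)+f(x_{t+1})
\]
be the error of the trapezoid rule along step $t$. It vanishes for quadratics. This way of exploiting a Lipschitz Hessian is familiar from accelerated nonconvex optimization, see \cite{MT}.

The potential also depends on an auxiliary vector $z\in\R^d$. For $t\ge2$, let
\begin{equation}\label{eq:Phi}
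\Phi_t(z)=f(x_t)+\frac\alpha q\Bigl(\beta\ip{z}{y_{t-1}}-\beta^2\ip{z}{W_{t-1}z}\Bigr).
\end{equation}
The auxiliary vectors are obtained by filtering the steps \emph{backward} in time.

\begin{lemma}[Potential identity]\label{lem:potential}
Let $t\ge2$, and let $z_t,z_{t+1}$ be any vectors with $s_t=z_t+\beta z_{t+1}$. Then
\[
\Phi_t(z_t)-\Phi_{t+1}(z_{t+1})=\alpha(1+\beta)^2\ip{z_t}{\wt W_tz_t}-r_t .
\]
\end{lemma}

\begin{proof}
Since $1-\beta=q(1+\beta)$, the momentum update gives
\[
\beta y_{t-1}=m_t-(1-\beta)g_t+\beta qg_t=m_t-qg_t .
\]
Also $g_{t+1}-g_t=-\alpha H_ts_t$ and $m_t=P_ts_t$. Therefore
\begin{equation}\label{eq:sumdiff}
y_t+\beta y_{t-1}=2W_ts_t,\qquad y_t-\beta y_{t-1}=q(g_t+g_{t+1}).
\end{equation}
Expanding both sides shows that
\begin{align*}
\ip{z_t-\beta z_{t+1}}{y_t+\beta y_{t-1}}
={}&\ip{z_t+\beta z_{t+1}}{y_t-\beta y_{t-1}}\\
&+2\beta\bigl(\ip{z_t}{y_{t-1}}-\ip{z_{t+1}}{y_t}\bigr).
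\end{align*}
Insert \eqref{eq:sumdiff} and $s_t=z_t+\beta z_{t+1}$, and divide by $2$. As $W_t$ is symmetric, we obtain
\begin{align*}
\ip{z_t}{W_tz_t}-\beta^2\ip{z_{t+1}}{W_tz_{t+1}}
={}&\frac q\alpha\bigl(f(x_t)-f(x_{t+1})+r_t\bigr)\\
&+\beta\bigl(\ip{z_t}{y_{t-1}}-\ip{z_{t+1}}{y_t}\bigr).
\end{align*}
Add $\beta^2\ip{z_{t+1}}{W_tz_{t+1}}-\beta^2\ip{z_t}{W_{t-1}z_t}$ to both sides. The left side becomes $(1-\beta^2)\ip{z_t}{\wt W_tz_t}$. The right side becomes $\frac q\alpha\bigl(\Phi_t(z_t)-\Phi_{t+1}(z_{t+1})+r_t\bigr)$. The claim follows because $(1-\beta^2)/q=(1+\beta)^2$.
\end{proof}

\begin{remark}\label{rem:lyap}
If $W_{t-1}\succ0$, completing the square gives
\begin{equation}\label{eq:Psi}
\Phi_t(z)\le\Psi_t:=f(x_t)+\frac{\alpha}{4q}\ip{y_{t-1}}{W_{t-1}^{-1}y_{t-1}}\qquad\text{for all }z,
\end{equation}
with equality for some $z$ when $\beta>0$. Suppose that $f$ is quadratic, $W_{t-1}\succ0$ and $W_t\succeq\beta^2W_{t-1}$, with $\beta>0$. Choosing $z_{t+1}$ as the maximizer of $\Phi_{t+1}$ in Lemma~\ref{lem:potential} gives $\Psi_{t+1}\le\Psi_t$. So $\Psi_t$ is an ordinary Lyapunov function as long as $W_t$ shrinks by no more than a factor $\beta_1^2$ per step. In Adam, $V_t$ shrinks by no more than a factor $\sqrt{\beta_2}$, which explains the condition $\beta_2>\beta_1^4$. The identity itself uses nothing about the invertible matrix $P_t$ beyond its symmetry.
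\end{remark}

Summing the identity gives the estimate that we will use. Call $z_n,\dots,z_{T+1}$ \emph{admissible} if $s_t=z_t+\beta z_{t+1}$ for $n\le t\le T$. For such a sequence, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq:sz}
\sum_{t=n}^T\|s_t\|^2\le(1+\beta)^2\sum_{t=n}^{T+1}\|z_t\|^2 .
\end{equation}

\begin{lemma}\label{lem:sum}
Fix a trajectory and $\delta'>0$. There is $K\ge0$ with $4K\le\tau\Lambda+\delta'$ such that the following holds for all large $n$. We have $\tau\|H_{n-1}-\nabla^2f(x_{n-1})\|\le3K$, and for every $T\ge n$ and every admissible sequence,
\begin{equation}\label{eq:main}
\left|\frac{\Phi_n(z_n)-\Phi_{T+1}(z_{T+1})}{\alpha(1+\beta)^2}
-\sum_{t=n}^T\bigl\langle z_t,\bigl(\wt P_t-\tau\nabla^2f(x_t)\bigr)z_t\bigr\rangle\right|
\le4K\sum_{t=n}^{T+1}\|z_t\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $M=0$, then $H_t=\wt H_t=\nabla^2f$ and $r_t=0$, so $K=0$ works by Lemma~\ref{lem:potential}. Otherwise we are in case (B). Choose $\bar\sigma>\sigma$ so close to $\sigma$ that $K=M\bar\sigma\alpha^2/12$ satisfies $4K\le\tau\Lambda+\delta'$. By Lemma~\ref{lem:basic}(ii), $\|s_t\|\le\bar\sigma$ for all large $t$.

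For such $t$, both $H_t$ and $H_{t-1}$ are within $M\alpha\bar\sigma/2$ of $\nabla^2f(x_t)$, since $x_t$ is an endpoint of both segments. As $\tau\le\alpha/2$, this gives $\tau\|H_t-\nabla^2f(x_t)\|\le3K$. It also gives
\[
\tau\|\wt H_t-\nabla^2f(x_t)\|\le\tau\,\frac{1+\beta^2}{1-\beta^2}\cdot\frac{M\alpha\bar\sigma}{2}
=\frac{1+\beta^2}{(1+\beta)^2}\cdot3K\le3K .
\]
Next, with $\phi(u)=f(x_t-u\alpha s_t)$, integration by parts yields
\[
r_t=-\int_0^1\bigl(u-\tfrac12\bigr)\bigl(\phi''(u)-\phi''(\tfrac12)\bigr)\,du .
\]
Hence $|r_t|\le M\alpha^3\|s_t\|^3/12\le\alpha K\|s_t\|^2$. Now sum Lemma~\ref{lem:potential} over $n\le t\le T$, with $\wt W_t=\wt P_t-\tau\wt H_t$. Replacing $\wt H_t$ by $\nabla^2f(x_t)$ contributes at most $3K\sum\|z_t\|^2$ to the left side of \eqref{eq:main}. By \eqref{eq:sz}, the terms $r_t$ contribute at most $K\sum\|z_t\|^2$.
\end{proof}

\subsection{Convergence to Equilibrium}\label{sub:conv}

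We first prove a criterion that involves only the curvature met along the trajectory. It will be used again in Section~\ref{sub:edge}.

\begin{lemma}\label{lem:criterion}
If a trajectory satisfies $\limsup_t\lmax\bigl(E_t^{-1}(\nabla^2f(x_t)+\Lambda I)\bigr)<S^*$, then $\sum_t\|g_t\|^2<\infty$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/3)$ such that $\tau(\nabla^2f(x_t)+\Lambda I)\preceq(1-3\delta)E_t$ for all large $t$. Take $K$ from Lemma~\ref{lem:sum} with $\delta'=\delta\eps$. By Lemma~\ref{lem:basic}(i), for all large $t$, each of the matrices $P_t-\tau\nabla^2f(x_t)$ and $\wt P_t-\tau\nabla^2f(x_t)$ is bounded below by
\begin{equation}\label{eq:margin}
2\delta E_t+\tau\Lambda I\succeq(\delta\eps+4K)I .
\end{equation}
Fix a large $n$. By \eqref{eq:margin} and the first assertion of Lemma~\ref{lem:sum}, $W_{n-1}\succ0$. So $\Phi_n\le\Psi_n$ by \eqref{eq:Psi}.

Given $T\ge n$, set $z_{T+1}=0$ and $z_t=s_t-\beta z_{t+1}$ for $t=T,\dots,n$. This sequence is admissible, and $\Phi_{T+1}(0)=f(x_{T+1})$. Combining \eqref{eq:main}, \eqref{eq:margin} and \eqref{eq:sz}, we get
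\[
\Psi_n-\inf f\ \ge\ \Phi_n(z_n)-f(x_{T+1})\ \ge\ \alpha(1+\beta)^2\delta\eps\sum_{t=n}^T\|z_t\|^2\ \ge\ \alpha\delta\eps\sum_{t=n}^T\|s_t\|^2 .
\]
The left side does not depend on $T$. Lemma~\ref{lem:basic}(iii) completes the proof.
\end{proof}

\begin{theorem}[Global convergence]\label{thm:global}
Under Assumption~\ref{ass}, suppose that
\begin{equation}\label{eq:threshold}
\frac{\alpha(L+\Lambda)}{\eps}<\frac{2(1+\beta_1)}{1-\beta_1}.
\end{equation}
Then $\sum_t\|\nabla f(x_t)\|^2<\infty$ from every initial state, with or without bias correction. If $f$ is strongly convex with minimizer $x^*$, then
\[
\limsup_{t\to\infty}\|x_t-x^*\|^{1/t}\le R<1,
\]
where $R$ is the largest modulus of a root of \eqref{eq:char} as $\lambda$ ranges over the eigenvalues of $\nabla^2f(x^*)/\eps$.

In particular, if $\beta_2>\beta_1^4$, then Adam converges globally on every positive definite quadratic whose minimizer is linearly stable.
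\end{theorem}

\begin{proof}
Condition \eqref{eq:threshold} says that $(L+\Lambda)/\eps<S^*$. Since $E_t\succeq\eps I$, Lemma~\ref{lem:criterion} applies to every trajectory.

Let $f$ be strongly convex. Then $g_t\to0$ implies $x_t\to x^*$ and $P_t\to\eps I$. Write $g_t=G_t(x_t-x^*)$, where $G_t$ is the average of the Hessian over the segment from $x^*$ to $x_t$. Then $G_t\to\nabla^2f(x^*)$. So $w_t=(x_t-x^*,m_{t-1})$ satisfies $w_{t+1}=A_tw_t$, where $A_t$ converges to the frozen update $A$ of Section~\ref{sub:frozen} with $P=\eps I$ and $H=\nabla^2f(x^*)$. Its spectral radius is $R$, and $R<1$ because $0\prec H\prec\eps S^*I$. For any $R'>R$ there is an operator norm in which $\|A\|<R'$. In that norm $\|A_t\|\le R'$ for all large $t$, which proves the rate.
\end{proof}

\begin{example}
Take the default values $\beta_1=0.9$, $\beta_2=0.999$ and $\eps=10^{-8}$. For quadratics, \eqref{eq:threshold} is $\alpha L/\eps<38$. For other objectives and $\alpha$ in this range, the relative correction is $\Lambda/L\le3.6\cdot10^{-5}M\sqrt d/L^2$. For any fixed objective, the correction tends to zero when $\alpha$ and $\eps$ tend to zero at a fixed ratio.
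\end{example}

The range \eqref{eq:threshold} is wide enough to contain Polyak's optimal tuning, which has $\alpha L/\eps=\sqrt\kappa$ for condition number $\kappa$.

\begin{corollary}[Global acceleration]\label{cor:acc}
Let $\mu I\preceq\nabla^2f\preceq LI$ with $0<\mu<L$, and let $\nabla^2f$ be $M$-Lipschitz. Put $\kappa=L/\mu$ and choose
\[
\beta_1=\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^2,\qquad\beta_2>\beta_1^2,\qquad
M\sigma\alpha<\frac{3\mu\sqrt\kappa}{\kappa+1},\qquad\eps=\alpha\sqrt{\mu L}.
\]
Then, from every initial state,
\[
\limsup_{t\to\infty}\|x_t-x^*\|^{1/t}\le\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]
\end{corollary}

\begin{proof}
Here $\alpha S^*=(\kappa+1)/\sqrt\kappa$. So $\eps S^*=L+\mu$ and $\Lambda=(\kappa+1)M\sigma\alpha/(3\sqrt\kappa)<\mu$, and \eqref{eq:threshold} holds. Moreover, $\alpha(1-\beta)/\eps=4/(\sqrt L+\sqrt\mu)^2$. Multiplication by this number maps $[\mu,L]$ onto $[(1-\sqrt\beta)^2,(1+\sqrt\beta)^2]$. By Section~\ref{sub:frozen}, $R=\sqrt\beta$.
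\end{proof}

The tuning and the local rate are those of \cite{Pol,DJR}. The new point is that the rate holds from every initial state, which is false for the heavy-ball method \cite{LRP,GTD}. The normalization in Adam keeps the steps short, so the Hessian changes little between consecutive iterates. The rate is asymptotic, and short steps may make the initial phase long.

\subsection{Instability and Cycles}\label{sub:cycles}

We now examine the hypotheses of Theorem~\ref{thm:global} one at a time, for uncorrected Adam. First, the threshold is exact for each individual quadratic. The following cycle is known in one dimension \cite{BW} and in rank one \cite{FY}. A variational argument gives it for every positive definite Hessian.

\begin{proposition}[Period two]\label{prop:two}
Let $f(x)=\frac12\ip{x}{Hx}$ with $H\succ0$ and $L=\lmax(H)$. If $L>\eps S^*$, then for every $\beta_2$ Adam has an orbit of period two.
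\end{proposition}

\begin{proof}
Let $\psi(u)=\int_0^{|u|}w/(\eps+w)\,dw$ and
\[
J(g)=\tfrac12\ip{g}{H^{-1}g}-\tau\sum_{i=1}^d\psi(g_i).
\]
Since $0\le\psi(u)\le|u|$, the $C^1$ function $J$ attains its minimum. For a unit top eigenvector $e$ of $H$, we have $J(he)=\frac12h^2(1/L-\tau/\eps)+O(|h|^3)$, which is negative for small $h\neq0$. So a minimizer $g$ is nonzero, and it satisfies $H^{-1}g=\tau g/(\eps+|g|)$ coordinatewise. Then
\[
x_t=(-1)^tH^{-1}g,\qquad m_t=(-1)^tqg,\qquad v_t=g^2
\]
solves \eqref{eq:adam}, because $1-\beta-\beta q=q$ and $\alpha q=2\tau$.
\end{proof}

Second, the condition $\beta_2>\beta_1^4$ can be relaxed only slightly. Fong and Yang \cite{FY} constructed cycles of period four that stay below the frozen threshold when $\eps=0$ and $\beta_2\le\beta_1^2$. We need $\eps>0$ and a stable minimizer, which confines such cycles to smaller $\beta_2$.

\begin{proposition}[Period four]\label{prop:four}
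Suppose that
\[
0\le\beta_2<\Gamma(\beta_1):=\frac{\beta_1^4-q^2}{1-\beta_1^4q^2}.
\]
For all $\alpha,\eps>0$ there is $L\in(0,\eps S^*)$ such that Adam has an orbit of period four on $f(x)=Lx^2/2$.
\end{proposition}

\begin{proof}
Let $\theta=\sqrt{(\beta_2+q^2)/(1+\beta_2q^2)}$. The hypothesis is equivalent to $\theta<\beta^2$. Define $L$ by
\[
\frac{\tau L}{\eps}=\frac{\beta(1-\theta)}{(1+\beta)(\beta-\theta)} .
\]
The denominator exceeds the numerator by $\beta^2-\theta>0$, so $0<L<\eps S^*$. For $A>0$, consider the $4$-periodic sequences
\begin{gather*}
(x_1,\dots,x_4)=A\,(1+\beta,\ 1-\beta,\ -1-\beta,\ -1+\beta),\\
(m_1,\dots,m_4)=(1-\beta)LA\,(1,1,-1,-1),\\
v_1=v_3=g_1^2\,\frac{1+\beta_2q^2}{1+\beta_2},\qquad v_2=v_4=g_1^2\,\frac{\beta_2+q^2}{1+\beta_2}.
\end{gather*}
Here $g_t=Lx_t$ and $g_2=qg_1$. Substitution shows that the updates of $m_t$ and $v_t$ hold, and $\sqrt{v_2}=\theta\sqrt{v_1}$. Since $x_1-x_2=2\beta A$ and $x_2-x_3=2A$, the update of $x_t$ holds if and only if
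\[
\eps+\sqrt{v_1}=p_1:=(1+\beta)\tau L/\beta,\qquad\eps+\sqrt{v_2}=p_2:=(1+\beta)\tau L .
\]
The choice of $L$ gives $p_2-\eps=\theta(p_1-\eps)$. Since $p_1>p_2$ and $\theta<1$, this forces $p_1>\eps$. So we can choose $A$ with $\sqrt{v_1}=p_1-\eps$, and then both equations hold.
\end{proof}

\begin{example}
The values of $\beta_2$ not decided by Theorem~\ref{thm:global} and Proposition~\ref{prop:four} lie in an interval of length
\[
\beta_1^4-\Gamma(\beta_1)=\frac{q^2(1-\beta_1^8)}{1-\beta_1^4q^2}=O\bigl((1-\beta_1)^3\bigr).
\]
For $\beta_1=0.9$, linear stability implies global convergence on all positive definite quadratics when $\beta_2>0.6561$. The implication fails, already in one dimension, when $\beta_2\le0.6545$.
\end{example}

Third, the term $\Lambda$ cannot be deleted from \eqref{eq:threshold}. The reason is that cycles of the heavy-ball method, of the kind found in \cite{LRP}, reappear in Adam at small scales.

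\begin{proposition}[Period three]\label{prop:three}
Let $\beta_1>0$ and $\alpha L/\eps>3/(1-\beta_1)$. For every $\beta_2$ there is a strongly convex $C^\infty$ function $f:\R\to\R$, with $f''\le L$ and $f''$ Lipschitz, on which Adam has an orbit of period three. If $\beta_1>1/2$, this includes values $L<\eps S^*$.
\end{proposition}

\begin{proof}
For $h>0$ and $|\nu|\le1$, let $m_t$ be $3$-periodic with $(m_1,m_2,m_3)=h(-2,1,1+\nu)$. Put $g_t=(m_t-\beta m_{t-1})/(1-\beta)$, let $v_t$ be the $3$-periodic solution of its update, and put $s_t=m_t/(\eps+\sqrt{v_t})$. The quantity $(\eps/h)(s_1+s_2+s_3)$ is continuous in $\nu$, and it tends to $\nu$ uniformly as $h\to0$. So for small $h$ it has a zero $\nu(h)$, and $\nu(h)\to0$. With this choice, $x_1=0$ and $x_{t+1}=x_t-\alpha s_t$ define a $3$-periodic sequence. As $h\to0$,
\[
\frac{\eps}{\alpha h}(x_1,x_3,x_2)\to(0,1,2),\qquad
\frac{1-\beta}{h}(g_1,g_3,g_2)\to(-2-\beta,\ 1-\beta,\ 1+2\beta).
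\]
The slopes of the data $(x_t,g_t)$ on $[x_1,x_3]$ and $[x_3,x_2]$ thus tend to $3\eps/(\alpha(1-\beta))$ and $3\beta\eps/(\alpha(1-\beta))$. For small $h$, both slopes lie in $(0,L)$. Choose a smooth function $f''$ with values in $(0,L)$, constant outside a compact set, whose averages over the two intervals equal these slopes. Integrating it with $f'(x_1)=g_1$ gives $f'(x_t)=g_t$ for all $t$. Finally, $3<2(1+\beta)$ when $\beta>1/2$.
\end{proof}

\subsection{The Edge of Stability}\label{sub:edge}

We return to Assumption~\ref{ass} and now allow arbitrary $\alpha,\eps>0$. The first result says that a trajectory cannot stay away from the edge without its gradients vanishing.

\begin{theorem}[Return to the edge]\label{thm:edge}
Along every trajectory, either $\sum_t\|g_t\|^2<\infty$, or
\[
\limsup_{t\to\infty}\lmax\bigl(P_t^{-1}(\nabla^2f(x_t)+\Lambda I)\bigr)\ge cS^*,
\]
with $c$ as in \eqref{eq:c}. If $f$ is a convex quadratic with Hessian $H$ and $\beta_2>\beta_1^4$, then every trajectory satisfies
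\[
\limsup_{t\to\infty}\lmax(P_t^{-1}H)\ge\min\{\lmax(H)/\eps,\ cS^*\}.
\]
\end{theorem}

\begin{proof}
Suppose that the first limit superior is smaller than $cS^*$. By Lemma~\ref{lem:basic}(i), there is $\delta\in(0,1)$ such that, for all large $t$,
\[
\nabla^2f(x_t)+\Lambda I\preceq(1-\delta)^2cS^*P_t\preceq(1-\delta)S^*E_t .
\]
Lemma~\ref{lem:criterion} then gives $\sum_t\|g_t\|^2<\infty$. For quadratics we have $\Lambda=0$, and if $g_t\to0$, then $P_t\to\eps I$ and the sharpness tends to $\lmax(H)/\eps$.
\end{proof}

\begin{example}
At the default parameters, $cS^*>37.9/\alpha$, to be compared with the observed value $38/\alpha$ \cite{Coh22}. For small $\eps$, the cutoff of \cite{FY} is about $37.8/\alpha$, and it is proved in rank one for $\beta_2>\beta_1^2$. Theorem~\ref{thm:edge} gives a larger cutoff, for every convex quadratic and a wider range of $\beta_2$.
\end{example}

There is no matching upper bound on the largest eigenvalue. A sharp direction that carries no gradient can keep the sharpness far above $S^*$ forever \cite{FY}. A two-sided statement must therefore weight the directions by the motion of the algorithm. The potential suggests the weights. Along a bounded trajectory, define the \emph{filtered steps}
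\[
z_t=\sum_{k\ge0}(-\beta_1)^ks_{t+k}.
\]
The filter emphasizes oscillation: alternating steps give $z_t=s_t/(1-\beta_1)$, while constant steps give $z_t=s_t/(1+\beta_1)$.

\begin{theorem}[Time averages lie at the edge]\label{thm:average}
Let $(x_t)$ be a bounded trajectory with $\sum_t\|g_t\|^2=\infty$. Then
\[
\limsup_{T\to\infty}\frac{\Bigl|\sum_{t=2}^T\bigl\langle z_t,\bigl(\nabla^2f(x_t)-S^*\wt P_t\bigr)z_t\bigr\rangle\Bigr|}{\sum_{t=2}^T\|z_t\|^2}\le\Lambda .
\]
If $f$ is quadratic with Hessian $H\succ0$ and $\beta_2>\beta_1^2$, then every trajectory that does not converge to the minimizer satisfies
\[
\lim_{T\to\infty}\frac{\sum_{t=2}^T\ip{z_t}{Hz_t}}{\sum_{t=2}^T\ip{z_t}{\wt P_tz_t}}=\frac{2(1+\beta_1)}{\alpha(1-\beta_1)} .
\]
\end{theorem}

\begin{proof}
Since $x_t$ is bounded, so are $g_t$, $m_t$, $P_t$, $s_t$, $y_t$, $W_t$ and $z_t$. Hence $\Phi_t(z_t)$ is bounded. The filtered steps satisfy $s_t=z_t+\beta z_{t+1}$, so they are admissible. By Lemma~\ref{lem:basic}(iii) we have $\sum_t\|s_t\|^2=\infty$, and by \eqref{eq:sz} also $\sum_t\|z_t\|^2=\infty$. For any $\delta'>0$, inequality \eqref{eq:main} now gives
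\[
\Bigl|\sum_{t=2}^T\bigl\langle z_t,\bigl(\wt P_t-\tau\nabla^2f(x_t)\bigr)z_t\bigr\rangle\Bigr|
\le(\tau\Lambda+\delta')\sum_{t=2}^T\|z_t\|^2+O(1)
\]
as $T\to\infty$. Divide by $\tau\sum_{t=2}^T\|z_t\|^2$, let $T\to\infty$, and then let $\delta'\to0$.

In the quadratic case, every trajectory is bounded by Lemma~\ref{lem:basic}(iv). If it does not converge to the minimizer, then $\sum_t\|g_t\|^2=\infty$. The limit follows from the first part, because $\Lambda=0$ and $\ip{z_t}{Hz_t}\ge\lambda_{\min}(H)\|z_t\|^2$.
\end{proof}

The average is exact because it uses the extrapolated preconditioner $\wt P_t$. For $\beta_1=0.9$, this is $P_t$ extrapolated linearly by about four steps.

\section{Conclusions}\label{sec:conclusions}

We asked whether the linear stability threshold of full-batch Adam also governs its global behavior. For positive definite quadratics and $\beta_2>\beta_1^4$, it does: every trajectory converges below the threshold, and a cycle exists above it. For $\beta_2>\beta_1^2$, the convergence guarantee extends to objectives with Lipschitz Hessian, up to a correction that vanishes with the learning rate. The same potential shows that non-convergent trajectories return to the edge of stability and lie on it on average, in any dimension.

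We have not treated equality in \eqref{eq:threshold} or the window $\Gamma(\beta_1)\le\beta_2\le\beta_1^4$, and we do not claim that the constants $c$ and $\Lambda$ are optimal. It also remains open whether an analogue of Theorem~\ref{thm:average} holds for the curvature along the gradient studied in \cite{FY}, and how much of the analysis survives mini-batch noise.

\end{document}
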